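\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\mO}{\mathcal O}
\newcommand{\sh}{\mathsf h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Incidence with respect to the normal rational curve]{Incidence of points and subspaces in $PG(n,q)$ with respect to the normal rational curve}
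\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The points of $PG(n,q)$ are binary forms of degree $n$, and their position relative to the normal rational curve is described by their factorization type. For $n=3$, Kaipa and Pradhan showed that an elliptic curve governs the number of points of each type on a generic line. We treat subspaces of every dimension in every $PG(n,q)$ of characteristic greater than $n$. The elliptic curve is replaced by local systems indexed by the partitions of $n$. We compute their ranks and prove that, apart from an explicit set with finite monodromy, they have full symplectic or orthogonal monodromy and are independent of one another. This gives the joint limit law, as $q\to\infty$, of the incidence numbers of a random subspace. For hyperplanes it gives the limit law of the weight distribution of a random coset of the doubly extended Reed--Solomon code of any fixed redundancy.
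\end{abstract}
\maketitle

\section{Introduction}\label{S1}

Fix $n\ge2$, and let $\bF_q$ be a field of characteristic $p>n$. We take $PG(n,q)$ to be the projective space of the space $V_n$ of binary forms of degree $n$. The $n$-th powers of linear forms make up the normal rational curve, and the osculating hyperplane at $l^n$ consists of the multiples of $l$. A squarefree form therefore lies on $n$ osculating hyperplanes, which are permuted by Frobenius. For a partition $\tau$ of $n$, let $O_\tau$ be the set of points for which this permutation has cycle type $\tau$. Equivalently, $O_\tau$ consists of the squarefree forms whose irreducible factors have degrees $\tau_1,\tau_2,\dots$. These sets are unions of $PGL_2(q)$-orbits, and they cover all but $O(q^{n-1})$ points. For $n=3$ they are the three large orbits of points.

\begin{prob}\label{prob1}
For $1\le k\le n-1$, describe the vector of incidence numbers $(|\Lambda\cap O_\tau|)_\tau$ as $\Lambda$ runs over the $k$-dimensional subspaces of $PG(n,q)$.
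\end{prob}

Much of the interest in this problem comes from coding theory. The doubly extended Reed--Solomon code of length $q+1$ and redundancy $n+1$ is the dual of the code obtained by evaluating $V_n$ on $PG(1,q)$. Its cosets correspond to linear functionals on $V_n$, so the next problem is closely tied to the case $k=n-1$.

\begin{prob}\label{prob2}
Describe the weight distributions of the cosets of the doubly extended Reed--Solomon code of redundancy $n+1$.
\end{prob}

For $n=3$ both problems have been solved. Planes were treated by Bartoli, Davydov, Marcugini and Pambianco \cite{BDMP}, and the coset weight distributions were deduced in \cite{DMPcos}. Non-generic lines were treated in \cite{DMPline,GL}, and all lines in characteristic $2$ in \cite{CP}. Blokhuis, Pellikaan and Sz\H{o}nyi \cite{BPS} attached a curve of genus one to a generic line. Building on the classification of line orbits in \cite{KPP}, Kaipa and Pradhan \cite{KP} expressed all the incidence numbers of a generic line $L$ through an explicit elliptic curve $E_L$. For example, $L$ contains $\#E_L(\bF_q)/3$ irreducible forms.

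For larger $n$ much less is known. Cohen \cite{Coh} and Entin \cite{Ent} found the main term of $|\Lambda\cap O_\tau|$ for wide classes of subspaces. For special subspaces, the error term is bounded in \cite{MPP,HM,Saw} by counting points on symmetric complete intersections, and for short intervals its variance is computed in \cite{KR,Rod}. Exact formulas for particular sums over hyperplanes are known in degrees $4$ and $5$ \cite{ITTX,Ish}. For cosets of weight $2$ in arbitrary redundancy, see \cite{DMP26}. In this paper we find the joint limit law of all the error terms, for every $n$ and $k$.

\subsection{Statement of our main results}
For a partition $\la$ of $n$, let $S^\la$ be the irreducible rational representation of $S_n$, with character $\chi_\la$. Let $z_\tau$ be the order of the centralizer of a permutation of type $\tau$. Put
\[ r(\la)=n-\la_1, \]
the number of boxes below the first row of $\la$. We call $\la$ \emph{deep} (for $k$) if $2r(\la)\ge k+3$.

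Let $\pi:Y=(\bP^1)^n\to\bP(V_n)$ send $n$ linear forms to their product. We call a $k$-dimensional subspace $\Lambda$ \emph{generic} if $X_\Lambda=\pi^{-1}(\Lambda)$ is smooth. In that case let $\mH\subset H^k(X_\Lambda)$ be the orthogonal complement of the image of $H^k(Y)$, and put
\[ \mH_\la=\Hom_{S_n}(S^\la,\mH),\qquad N_\la=\dim\mH_\la .\]
Cup product gives $\mH_\la$ a non-degenerate form, which is alternating for odd $k$ and symmetric for even $k$. Proposition \ref{rec} computes $N_\la$ by a subtraction-free recursion.

Following \cite{Rod,Saw}, we expand functions of the factorization type in the characters of $S_n$. There is a bounded function $F_\la$ on $PG(n,q)$, equal to $\chi_\la(\tau)$ on $O_\tau$, such that for every generic $\Lambda$
\begin{equation}\label{exact}
\sum_{f\in\Lambda}F_\la(f)=P_\la(q)+(-1)^k\tr(\Fr\mid\mH_\la).
\end{equation}
Here $P_\la(q)=q^a+q^{a+1}+\dots+q^{k-a}$ if $\la=(n-a,a)$ with $0\le 2a\le k$, and $P_\la=0$ otherwise (see \S\ref{S4}). This identity is just the trace formula. What matters is how its last term varies with $\Lambda$.

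As $\Lambda$ varies, the $\mH_\la$ form local systems. Let $G$ be the Zariski closure of the geometric monodromy group of $\bigoplus_\la\mH_\la$, and let $G^\circ$ be its identity component.

\begin{thm}\label{mono}
Let $1\le k\le n-1$, and work over $\bC$ or in characteristic $p>n$.
\begin{enumerate}
\item If $2r(\la)\le k+1$, then $\mH_\la=0$.
\item If $2r(\la)=k+2$, then $\mH_\la$ has finite monodromy.
\item If $k$ is odd, then $N_\la\ge2$ for every deep $\la$, and $G=\prod_{\la\text{ deep}}Sp(\mH_\la)$.
\item If $k$ is even, then $N_\la\ge4$ for every deep $\la$, and $G^\circ=\prod_{\la\text{ deep}}SO(\mH_\la)$.
\end{enumerate}
\end{thm}

Our answer to Problem \ref{prob1} is the following.

\begin{thm}\label{law}
Fix $1\le k\le n-1$. For a uniformly random $k$-dimensional subspace $\Lambda$ of $PG(n,q)$ put
\[ Z_\tau=q^{-k/2}\bigl(|\Lambda\cap O_\tau|-q^{k-n}|O_\tau|\bigr).\]
Let $q\to\infty$ through prime powers of characteristic greater than $n$.
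\begin{enumerate}
\item If $k$ is odd, then $(Z_\tau)_\tau$ converges in distribution to
\begin{equation}\label{limit}
\Bigl(\frac1{z_\tau}\sum_{\la}\chi_\la(\tau)\,\mathbf t_\la\Bigr)_\tau .
\end{equation}
Here the $\mathbf t_\la$ with $\la$ deep are the traces of independent Haar random elements of the compact groups $USp(N_\la)$, and the other $\mathbf t_\la$ are zero.
\item If $k$ is even, the prime powers split into finitely many classes, and along each class $(Z_\tau)_\tau$ converges in distribution to a vector \eqref{limit}. The law of $(\mathbf t_\la)_\la$ is now a finite mixture of laws of the following kind. The $\mathbf t_\la$ with $\la$ deep are the traces of independent matrices, each uniformly distributed on a connected component of the compact group $O(N_\la)$. The other $\mathbf t_\la$ are constants, and are zero unless $2r(\la)=k+2$.
\end{enumerate}
\end{thm}

We do not determine the finite group $G/G^\circ$, so in (2) the mixture is not made explicit.

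For Problem \ref{prob2}, let $B_w$ be the number of vectors of weight $w$ in a uniformly random coset. Its mean is $\overline B_w=\binom{q+1}{w}(q-1)^wq^{-n-1}$. The numbers $B_w$ with $w\le n$ determine the whole weight distribution of the coset \cite{Bon}. Put
\[ b_{w,\la}=\frac1{w!}\sum_{j=0}^w(-1)^{w-j}\binom wj\dim (S^\la)^{S_{n-j}} .\]

\begin{thm}\label{code}
Let $n\ge4$, and let $(\mathbf t_\la)$ be as in Theorem \ref{law} with $k=n-1$. As $q\to\infty$ (within one class, if $n$ is odd), we have convergence in distribution
\[ \Bigl(\frac{B_w-\overline B_w}{q^{\,w-(n+1)/2}}\Bigr)_{1\le w\le n}\longrightarrow\Bigl(\sum_\la b_{w,\la}\mathbf t_\la\Bigr)_{1\le w\le n}.\]
The $\lfloor n/2\rfloor-1$ coordinates of the limit with $n/2+1\le w\le n-1$ have a joint density.
\end{thm}

\begin{rem}
A deep partition exists unless $(n,k)$ is $(2,1)$ or $(3,2)$. In every other case the limit law has no atoms, so the proportion of subspaces sharing any one incidence vector tends to zero. Thus lines in the plane of a conic, and planes in the space of a twisted cubic, are the only cases that a table with boundedly many rows can describe.
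\end{rem}

\begin{rem}
Let $k=1$. For a general line, $X_\Lambda\to\Lambda$ is an $S_n$-cover with $2n-2$ simple branch points. Hence $N_\la=(n-3)\chi_\la(1)-(n-1)\chi_\la((1\,2))$ for $\la\ne(n)$. For $n=3$ the only deep partition is $(1^3)$, and $X_\Lambda$ is a curve of genus one with as many points as the curve $E_L$ of \cite{KP}. For $n=4$ the deep partitions $(2^2),(2,1^2),(1^4)$ contribute independent traces from $USp(2)$, $USp(6)$ and $USp(4)$.

For any $n\ge3$, the curve $X_\Lambda$ has genus $1+(n-3)n!/2$. By Weil's bound, the number of completely split forms on a generic line is within $(n-3+2/n!)\sqrt q+O(1)$ of $q/n!$. Theorem \ref{law} shows that this constant is the best possible, on both sides.
\end{rem}

The monodromy of the family of all complete intersections of a given type was found by Deligne \cite[\S4.4]{WeilII} and Beauville \cite{Bea}, using the reflections or transvections attached to single nodes. In our family the nodes come in $S_n$-orbits, and the local monodromy on $\mH_\la$ usually has large rank. For $k=1$ the $\mH_\la$ are Prym representations. Landesman, Litt and Sawin \cite{LLS} proved that such representations have big monodromy when the base curve has large genus, whereas our base curve is a line.

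Our proof is an induction on $n$, in which one equation of $\Lambda$ degenerates to that of an osculating hyperplane. Section \ref{S2} describes the family $X_\Lambda$ and its singular members. Section \ref{S3} computes the Hodge numbers and lists the eleven base cases of the induction. Section \ref{S4} proves irreducibility, and Section \ref{S5} carries out the degeneration. The three theorems are proved in Section \ref{S6}.

\section{Geometric setup}\label{S2}

In this section the ground field is algebraically closed, of characteristic $0$ or $p>n$. In characteristic $p$ we use $2$-adic cohomology. We view a form in $V_n$ as a polynomial in $t$ of degree at most $n$, with the missing roots at $\infty$. Then $V_{n-j}\subset V_n$ consists of the forms vanishing to order at least $j$ at $\infty$.

We write $s_\la,h_j,e_j,p_j$ for the usual symmetric functions and $\ch$ for the Frobenius characteristic \cite{Mac}. A symbol $s_\la$ whose index is not a partition means zero. Put $[j]=1+y+\dots+y^{j-1}$, with $[0]=0$.

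\subsection{The family}
Put $c=n-k$. We parametrize subspaces by their equations. For
\[ \vp=(\vp_1,\dots,\vp_c)\in M=M^{n,c}=(V_n^*)^c, \]
let $X_\vp=X^{n,c}_\vp\subset Y$ be defined by $\vp_1\circ\pi=\dots=\vp_c\circ\pi=0$. These are $S_n$-invariant sections of the ample bundle $\mO(1,\dots,1)$. Let $U=U^{n,c}\subset M$ be the open set where $X_\vp$ is smooth of dimension $k$. It is a $GL_c$-torsor over the space of generic subspaces, so $G$ may be computed on $U$. Everything here is defined over $\bZ[1/n!]$.

By the Lefschetz theorems and Poincar\'e duality, $H^*(X_\vp)$ is the direct sum of $\mH=\mH^{n,c}$ and a constant part. The constant part is $H^i(Y)$ in degrees $i\le k$, and is dual to this in degrees $i>k$. Since $H^{2i}(Y)$ is the permutation module on $i$-subsets, the constant part has characteristic
\begin{equation}\label{const}
P^{n,c}=\sum_{0\le a\le k/2}y^a[k+1-2a]\,s_{(n-a,a)},
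\end{equation}
where $y^i$ marks degree $2i$. In inductions we allow all $n,c\ge0$. Then $\mH^{n,0}=0$, and for $c>n$ the general $X_\vp$ is empty and $\mH^{n,c}=P^{n,c}=0$.

\subsection{Singular members}
For a partition $\mu$, let $\ell(\mu)$ be its number of parts and $m(\mu)$ the number of parts equal to $1$.

\begin{prop}\label{nodes}
Let $1\le c\le n-1$. Outside a closed subset of codimension at least $2$ in $M$, the complement of $U$ is a smooth hypersurface $D$, and for $\vp\in D$ the singularities of $X_\vp$ form a single $S_n$-orbit of ordinary double points. If $\mu$ is a partition of $n$ with $m(\mu)\le c-1\le\ell(\mu)$, then on some component of $D$ this orbit lies over a form whose roots have multiplicities $\mu$.
\end{prop}

\begin{proof}
Let $x\in Y$, and let $f=\pi(x)$ have distinct roots $t_1,\dots,t_\ell$ with multiplicities $\mu_1,\dots,\mu_\ell$. We may assume that the roots are finite. Put $m=m(\mu)$ and $f_0=\prod(t-t_i)^{\mu_i-1}$. The form $f$ and the derivatives $\partial f/\partial x_a=-f/(t-x_a)$ span $f_0V_\ell$.

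So $x$ is a point of $X_\vp$ at which the equations have dependent differentials if and only if every $\vp_i$ vanishes at $f$ and some non-trivial combination $\sigma=\sum a_i\vp_i$ vanishes on $f_0V_\ell$. Fix the pattern of coincidences among the coordinates of $x$. The triples $(x,[a],\vp)$ as above then form a vector bundle $I_\mu$ over an irreducible base of dimension $\ell+c-1$, with fibres of codimension $c+\ell$ in $M$. Thus $\dim I_\mu=\dim M-1$.

If $\ell<c-1$, then $[a]$ can move while $x$ and $\vp$ stay fixed. If $m>c-1$, write $f=gf_1$, where $f_1$ is the product of the $m$ simple factors. As $\sigma$ vanishes on $gV_m\subset f_0V_\ell$, the factor $f_1$ can move in a subspace of $\bP(V_m)$ of dimension at least $m-c+1>0$ while $\vp$ stays fixed. In both cases the image of $I_\mu$ in $M$ has codimension at least $2$.

Now let $m\le c-1\le\ell$. Take a general point of $I_\mu$, and change basis so that $\sigma=\vp_c$. Write $T_xY=T_0\oplus T_1$, where the vectors of $T_0$ are constant on each cluster $\{a:x_a=t_i\}$, and those of $T_1$ have sum zero on each cluster. The differentials of $\vp_1,\dots,\vp_{c-1}$ vanish on $T_1$ and are general on $T_0$. Near $x$ these equations therefore define a smooth $(k+1)$-fold $Y'$ with tangent space $T_0'\oplus T_1$, where $T_0'$ is a general subspace of codimension $c-1$ in $T_0$.

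For $a\ne b$, the derivative $\partial^2f/\partial x_a\partial x_b=f/((t-x_a)(t-x_b))$ lies in $f_0V_\ell$ exactly when $x_a\ne x_b$. Hence the Hessian of $\sigma\circ\pi$ at $x$ is
\[ \sum_{i:\,\mu_i\ge2}\beta_i\sum_{\substack{a\ne b\\x_a=x_b=t_i}}u_au_b,\qquad \beta_i=\sigma\bigl(f/(t-t_i)^2\bigr)\ne0 .\]
For this form $T_0$ and $T_1$ are orthogonal, and $T_1$ is non-degenerate. On $T_0$ it is diagonal, with non-zero entries $\beta_i\mu_i(\mu_i-1)$ and $m$ zero entries. Since $m\le c-1$, it is non-degenerate on $T_0'$. So $x$ is an ordinary double point. In particular $I_\mu\to M$ is generically finite, and its image is dense in a hypersurface.

We have shown that outside codimension $2$ only ordinary double points occur. Each of them gives a smooth local branch of the complement of $U$, defined by the vanishing of the critical value. The tangent hyperplane of this branch is $\{\vp':\sum a_i\vp_i'(f)=0\}$, which determines $f$. At a smooth point of the complement of $U$ there is thus only one $f$, and $\pi^{-1}(f)$ is a single orbit.
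\end{proof}

Over $\bC$, a \emph{meridian} is a conjugate in $\pi_1(U)$ of a small loop around $D$. Meridians generate $\pi_1(U)$, because $M$ is simply connected.

\begin{lem}\label{PL}
Let $\gamma$ be a meridian. If $k$ is odd, then $\gamma$ acts unipotently on $\mH$. If $k$ is even, then $\gamma$ acts as $-1$ on the span of the vanishing cycles and as $+1$ on its orthogonal complement. In that case, if the double points have type $\mu=\la'$, the conjugate of $\la$, then $\gamma$ acts on $\mH_\la$ as a reflection.
\end{lem}

\begin{proof}
The vanishing cycles of distinct double points are orthogonal, they lie in $\mH$, and for even $k$ they have square $\pm2$. So the first two claims follow from the Picard--Lefschetz formula \cite[Exp.~XV]{SGA7}.

The stabilizer of a double point is the Young subgroup $S_\mu$. It acts on the vanishing cycle through its determinant on $T_xY'=T_0'\oplus T_1$, which is the sign character. For even $k$ the vanishing cycles therefore span $\operatorname{Ind}_{S_\mu}^{S_n}\operatorname{sgn}$. The multiplicity of $S^\la$ in this module is the Kostka number $K_{\la'\mu}$, which is $1$ for $\mu=\la'$.
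\end{proof}

\begin{prop}\label{spec}
The group $G$ is the same in characteristic $p>n$ as over $\bC$.
\end{prop}

\begin{proof}
By specialization, the group in characteristic $p$ is contained in the group in characteristic $0$. For the converse, take a general line in $\bP(M)$ over $\overline{\bF}_p$. It avoids the exceptional set of Proposition \ref{nodes} and meets $D$ transversally. Lift it to a line over the Witt ring $A$ of $\overline{\bF}_p$.

Each singular point of a fibre over this line is a non-degenerate critical point of the projection to the line. The singular points thus form a finite \'etale $A$-scheme. Conjugate points under $S_n$ have the same critical value, and different orbits have different critical values modulo $p$. So $\mH$ is lisse on the complement of finitely many disjoint $A$-sections of the line. It is tame along them by Abhyankar's lemma, and so it has the same geometric monodromy on the special and generic fibres \cite[Exp.~XIII]{SGA1}.

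In characteristic $0$ the lifted line meets the complement of $U$ only in transversal intersections with $D$. By the Zariski--Lefschetz theorem it carries the full monodromy group.
\end{proof}

From now on $G$ denotes this common group. The group $G^\circ$ is semisimple \cite[4.2.9]{HodgeII}.

\section{The Hodge numbers of $\mH_\la$}\label{S3}

We work over $\bC$. Put
\[ W^{n,c}=\sum_i y^i\ch\mH^{i,k-i}=\sum_\la W^{n,c}_\la(y)\,s_\la ,\]
so that $N_\la=W^{n,c}_\la(1)$. We have $W^{n,c}=0$ if $c=0$ or $c>n$.

\begin{prop}\label{rec}
For $n\ge c\ge1$ and $k=n-c$,
\begin{equation}\label{recursion}
W^{n,c}=\sum_{j\ge1}[j]\,e_jW^{n-j,c-1}+\sum_{j\ge2}y[j-1]\,e_jW^{n-j,c}+R^{n,c},
\end{equation}
where
\[ R^{n,c}=\sum_{0\le a\le k/2}y^a[k+1-2a]\bigl(s_{(c-1+a,\,a+1,\,1^{k-2a})}+s_{(c-1+a,\,a,\,1^{k+1-2a})}\bigr).\]
\end{prop}

\begin{proof}
We follow Hirzebruch's computation of the $\chi_y$-genus, keeping track of $S_n$. Put $\sh(y)=\sum_j h_jy^j$, so that $1/\sh(y)=\sum_j(-y)^je_j$. Let
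\[ \Xi_c=\sum_{n,i,j}(-1)^{i+j}y^i\ch H^j(X^{n,c},\Omega^i)=\sum_n\bigl(P^{n,c}+(-1)^{n-c}W^{n,c}\bigr).\]
Let $L=\mO(-1,\dots,-1)$. By the Koszul resolution and the conormal sequence, the part of $\Xi_c$ of degree $n$ is the equivariant Euler characteristic on $Y$ of
\[ \Bigl(\frac{1-L}{1-yL}\Bigr)^c\sum_i(-y)^i\,\Omega_Y^i .\]
On $\bP^1$ we have $\chi(\mO(-d))=1-d$ and $\chi(\Omega^1(-d))=-1-d$. By the K\"unneth formula, the Euler characteristics of $L^d\sum_i(-y)^i\Omega^i_Y$, summed over $n$, give $\sh(1)^{1-d}\sh(y)^{1+d}$. Hence
\[ \Xi_c=\sh(1)\sh(y)\Bigl(\frac{1-u}{1-yu}\Bigr)^c,\qquad u=\frac{\sh(y)}{\sh(1)} .\]
Dividing the identity $(1-u)\Xi_{c-1}=(1-yu)\Xi_c$ by $(1-y)\sh(y)$, we get
\[ \sum_{j\ge0}(-1)^je_j\bigl(([j]-1)\,\Xi_c-[j]\,\Xi_{c-1}\bigr)=0 .\]
Since $[j]-1=y[j-1]$ for $j\ge1$, the part of degree $n$ is \eqref{recursion} with
\[ R^{n,c}=(-1)^k\sum_{j\ge0}(-1)^je_j\bigl(([j]-1)P^{n-j,c}-[j]P^{n-j,c-1}\bigr).\]

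It remains to simplify this expression. Put $J=k+1-2a$. By \eqref{const}, the coefficient of $s_{(n-j-a,a)}$ in the inner bracket is zero for $j>J$, and for $j\le J$ it is
\[ y^a\bigl(([j]-1)[J-j]-[j][J-j+1]\bigr)=-y^a[J].\]
We now use $s_{(d,a)}=h_dh_a-h_{d+1}h_{a-1}$ and the identity $\sum_{j=0}^J(-1)^je_jh_{d-j}=(-1)^Js_{(d-J,1^J)}$, valid for $d\ge J\ge1$. With $b=c-1+a$ they give
\[ R^{n,c}=\sum_{0\le a\le k/2}y^a[J]\bigl(s_{(b,1^J)}h_a-s_{(b+1,1^J)}h_{a-1}\bigr).\]
By Pieri's rule, the second product cancels exactly those terms of the first in which the first row has grown. The terms that remain are $s_{(b,a+1,1^{J-1})}+s_{(b,a,1^J)}$.
\end{proof}

\begin{cor}\label{vanish}
If $y^i$ occurs in $W_\la^{n,c}$, then $k+1-r(\la)\le i\le r(\la)-1$. Consequently parts (1) and (2) of Theorem \ref{mono} hold.
\end{cor}

\begin{proof}
The lower bound says that $\la_1\le i+c-1$. It holds for the terms of $R^{n,c}$. Multiplication by $e_j$ adds at most one box to the first row, so it follows for $W^{n,c}$ by induction on $n$. The upper bound follows by Hodge symmetry.

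If $2r(\la)\le k+1$, no value of $i$ is possible. If $2r(\la)=k+2$, then $\mH_\la$ has type $(k/2,k/2)$. Its monodromy then preserves a lattice and a definite form, and is finite.
\end{proof}

Call a triple $(n,c,\la)$ \emph{deep} if $1\le c\le n-1$ and $\la$ is deep for $k=n-c$. A \emph{predecessor} of such a triple is a deep triple of one of the following two kinds:
\begin{enumerate}
\item[(I)] $(n-1,c-1,\nu)$, where $\la/\nu$ is a single box;
\item[(II)] $(n-2,c,\nu)$, where $\la/\nu$ is a vertical strip of two boxes.
\end{enumerate}
In case (I) the dimension stays $k$, and in case (II) it becomes $k-2$.

\begin{lem}\label{base}
Every deep triple either has a predecessor or is one of the eleven triples below, whose Hodge polynomials are as shown.
\[
\begin{array}{cccl|cccl}
k&c&\la&W_\la&k&c&\la&W_\la\\ \hline
1&2&(1^3)&1+y&2&2&(1^4)&1+3y+y^2\\
1&3&(2^2)&1+y&2&3&(2^2,1)&2+11y+2y^2\\
3&1&(1^4)&y+y^2&2&4&(3^2)&1+9y+y^2\\
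5&1&(2^3)&y^2+y^3&4&1&(1^5)&y+2y^2+y^3\\
&&&&4&2&(2^3)&2y+8y^2+2y^3\\
&&&&6&1&(2^3,1)&2y^2+6y^3+2y^4\\
&&&&8&1&(3^3)&y^3+4y^4+y^5
\end{array}
\]
\end{lem}

\begin{proof}
Write $r=r(\la)$. Suppose first that $\la_1>\la_2$. If $c\ge2$, remove a box from the first row, which leaves $r$ unchanged. If $c=1$, then $r\le k-1$, so $k\ge5$. Remove a box from the first row and one from the last row, which lowers $r$ by $1$. Either way we get a predecessor.

Now let $\la_1=\la_2$, and suppose that $2r\ge k+5$. If $c\ge2$, remove a box from the last row. If $c=1$, then $r\le k$, so $k\ge5$, and we remove a box from each of the last two rows. Again we get a predecessor.

So we may assume that $\la_1=\la_2$ and $r=\lceil(k+3)/2\rceil$. If $k\ge3$ and $\la_2>\la_3$, we get a predecessor by removing a box from each of the first two rows. What remains is $k\le2$, or $\la_1=\la_2=\la_3$. In the latter case $k+1-r\le\la_1\le r/2$, which forces $k\le8$. Listing the possibilities gives the eleven triples.

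The polynomials are read off from \eqref{recursion}. It gives $W^{1,1}=W^{2,1}=0$, and then
\begin{gather*}
W^{2,2}=s_{1^2},\quad W^{3,1}=ys_{1^3},\quad W^{3,2}=[2]s_{1^3},\quad W^{3,3}=2s_{21}+s_{1^3},\\
W^{4,1}=y[2]s_{1^4},\quad W^{4,2}=(1+3y+y^2)s_{1^4}+3ys_{21^2}+2ys_{2^2},\\
W^{5,1}=y[2]^2s_{1^5}+y^2s_{21^3}+2y^2s_{2^21},\\
W^{4,3}_{(2^2)}=[2],\quad W^{4,4}_{(2^2)}=2,\quad W^{5,3}_{(3,2)}=5y,\quad W^{6,1}_{(2^3)}=y^2[2],\quad W^{7,1}_{(3,2^2)}=2y^3 .
\end{gather*}
One more application of \eqref{recursion} gives each remaining entry.
\end{proof}

\begin{cor}\label{ranks}
Let $(n,c,\la)$ be deep. Then $N_\la\ge2$, and $\mH_\la$ is not purely of type $(k/2,k/2)$. If $k$ is even, then $N_\la\ge5$ unless $(n,c,\la)=(5,1,(1^5))$. In that case $N_\la=4$, and $(1^5)$ is the only deep partition.
\end{cor}

\begin{proof}
All terms of \eqref{recursion} have non-negative coefficients. So $W_\la$ is coefficientwise at least $W_\nu$ for a predecessor of kind (I), and at least $yW_\nu$ for one of kind (II). The claims follow from Lemma \ref{base} by induction, once we check the bound $N_\la\ge5$ when the predecessor is $(5,1,(1^5))$. There $(n,c)$ is $(6,2)$ or $(7,1)$, and $\la/(1^4)$ is a vertical strip. So the term $[2]e_2W^{4,1}$, respectively $y[2]e_3W^{4,1}$, adds $4$ to the rank.
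\end{proof}

\section{Irreducibility of the local systems $\mH_\la$}\label{S4}

For $f\in PG(n,q)$ put
\[ F_\la(f)=\frac1{n!}\sum_{\sigma\in S_n}\chi_\la(\sigma)\,\#\{x\in\pi^{-1}(f)(\overline{\bF}_q):\Fr(x)=\sigma x\}.\]
Then $|F_\la|\le\chi_\la(1)$, and $F_\la=\chi_\la(\tau)$ on $O_\tau$. The Grothendieck trace formula on $X_\Lambda$, together with \eqref{const}, gives \eqref{exact}. As $|O_\tau|=q^n/z_\tau+O(q^{n-1})$, the orthogonality of characters gives
\begin{equation}\label{orth}
\sum_fF_\la(f)F_\nu(f)=\delta_{\la\nu}\,q^n+O(q^{n-1}).
\end{equation}

Let $\vp$ be uniformly random in $M(\bF_q)$. It lies in $U$ with probability $1-O(1/q)$. For a real function $F$ on $PG(n,q)$ put
\[ \Delta_F(\vp)=q^{-k/2}\Bigl(\sum_{f:\,\vp(f)=0}F(f)-q^{-c}\sum_fF(f)\Bigr).\]
The events $\vp(f)=0$, for distinct points $f$, have probability $q^{-c}$ and are pairwise independent. Therefore
\begin{equation}\label{var}
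\mathbb E\,\Delta_F^2\le q^{-n}\sum_fF(f)^2 .
\end{equation}
For $\vp\in U(\bF_q)$ put $t_\la(\vp)=q^{-k/2}\tr(\Fr\mid\mH_\la)$. By \eqref{const} with $c=0$, the sum of $F_\la$ over all points is $q^a+\dots+q^{n-a}$ if $\la=(n-a,a)$, and is zero if $\la$ has more than two rows. In every case $q^{-c}\sum_f F_\la(f)=P_\la(q)+O(q^{(k-1)/2})$. Hence
\begin{equation}\label{approx}
\Delta_{F_\la}=(-1)^kt_\la+O(q^{-1/2})\quad\text{on }U(\bF_q).
\end{equation}

The next proof uses Katz's method of reading irreducibility from a second moment \cite{KatzMMP}.

\begin{prop}\label{irr}
The non-zero $\mH_\la$ are absolutely irreducible and pairwise non-isomorphic as $G$-modules.
\end{prop}

\begin{proof}
Let $S$ be the set of $\la$ with $\mH_\la\ne0$, and put $\mathcal E=\bigoplus_{\la\in S}\mH_\la$. By Proposition \ref{spec} we may work over $\bF_p$ for one prime $p>n$. Apply \eqref{var} to $F=\sum_{\la\in S}F_\la$. By \eqref{orth} and \eqref{approx}, the mean of $(\sum_{\la\in S}t_\la)^2$ over $U(\bF_q)$ is at most $|S|+o(1)$.

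The sheaf $\mathcal E$ is pure, self-dual up to twist, and geometrically semisimple. By the trace formula and \cite[3.3.1]{WeilII}, for $q=p^e$ this mean equals $\sum_i\alpha_i^e+o(1)$. Here the $\alpha_i$ are the normalized Frobenius eigenvalues on the top compactly supported cohomology of $\mathcal E\otimes\mathcal E$. They have absolute value $1$, and there are $\dim\End_G(\mathcal E)$ of them.

Let $e\to\infty$ in such a way that every $\alpha_i^e\to1$. We obtain $\dim\End_G(\mathcal E)\le|S|$. Since $\mathcal E$ is a sum of $|S|$ non-zero semisimple modules, the proposition follows.
\end{proof}

\begin{prop}\label{lie}
For deep $\la$, the $\mH_\la$ are irreducible and pairwise non-isomorphic as $G^\circ$-modules. If $k$ is odd, then $G=G^\circ$.
\end{prop}

\begin{proof}
We work over $\bC$. For odd $k$, the group $G$ is topologically generated by unipotent elements (Lemma \ref{PL}). So it is connected, and Proposition \ref{irr} applies.

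Let $k$ be even, and let $U'\to U$ be the finite cover corresponding to $G^\circ$. We first prove the following claim.

\emph{Let $A$ be a complex sub-variation of Hodge structure of $\bigoplus\mH_\la$ on $U'$. If $A$ is irreducible under $G^\circ$ and not purely of type $(k/2,k/2)$, then $A$ is stable under $G$.}

Let $\gamma$ be a meridian, and consider the corresponding disc transversal to $D$. By Lemma \ref{PL} we have $\gamma^2=1$. After a base change of degree $2$, the variation therefore extends across the centre of the disc \cite{Sch}. The element $\gamma$ is an automorphism of the limiting Hodge structure. By continuity, $A$ is a Hodge substructure of the limit, with the same Hodge numbers as before.

The image of $\gamma-1$ is spanned by vanishing cycles of ordinary double points, and so has type $(k/2,k/2)$ in the limit \cite{Ste}. Take a non-zero $v\in A$ of some other type. Then $(\gamma-1)v=0$, so $A\cap\gamma A\ne0$. Both $A$ and $\gamma A$ are irreducible under $G^\circ$, so $\gamma A=A$. As meridians generate $\pi_1(U)$, the claim follows.

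On $U'$, the variation $\mH_\la\otimes\bC$ is a direct sum of complex sub-variations with irreducible monodromy \cite[1.13]{DelFin}. For deep $\la$, one of them is not purely of type $(k/2,k/2)$, by Corollary \ref{ranks}. This summand is stable under $G$, so it is all of $\mH_\la\otimes\bC$ by Proposition \ref{irr}.

Finally, suppose that $\la$ and $\nu$ are deep and $\mH_\la\cong\mH_\nu$ as $G^\circ$-modules. By the theorem of the fixed part \cite[4.1.2]{HodgeII}, $\Hom_{G^\circ}(\mH_\la,\mH_\nu)$ is a rational Hodge structure of weight $0$. It has dimension $1$, so it has type $(0,0)$. The claim thus applies to the graph of an isomorphism. Hence the isomorphism is $G$-equivariant, and $\la=\nu$ by Proposition \ref{irr}.
\end{proof}

\section{Degeneration to an osculating hyperplane}\label{S5}

We work over $\bC$, with $1\le c\le n-1$. Let $\vp\in M$, $m\le n$ and $c'\in\{c-1,c\}$. Restricting $\vp_1,\dots,\vp_{c'}$ to $V_m$ gives a point of $M^{m,c'}$, and hence a variety $X^{m,c'}\subset(\bP^1)^m$. Let $B\subset M$ be the dense open set where all these varieties are smooth of dimension $m-c'$, and empty when $m<c'$. We regard each $\mH^{m,c'}$ as a local system on $B$.

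\begin{prop}\label{degen}
There is a local system $\Psi=\bigoplus_\la\Psi_\la$ on $B$ with the following properties.
\begin{enumerate}
\item Its stalk can be identified with that of $\bigoplus_\la\mH^{n,c}_\la$, compatibly with $\la$, so that its monodromy group is contained in $G$.
\item Apart from trivial factors, $\Psi_\la$ has the same composition factors as
\[ \bigoplus_{j\ge1}\bigoplus_\nu\bigl(\mH_\nu^{n-j,c-1}\bigr)^{\oplus j}\ \oplus\ \bigoplus_{j\ge2}\bigoplus_\nu\bigl(\mH_\nu^{n-j,c}\bigr)^{\oplus(j-1)},\]
where $\nu$ runs over the partitions such that $\la/\nu$ is a vertical strip of $j$ boxes.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\omega\in V_n^*$ be the coefficient of $t^n$. Its kernel is the osculating hyperplane $V_{n-1}$. For $\vp\in B$ put
\[ \vp^\epsilon=(\vp_1,\dots,\vp_{c-1},\,\omega-\epsilon\vp_c).\]
At $\epsilon=0$, the variety $X_{\vp^\epsilon}$ is the union of the divisors $x_i=\infty$ in $X^{n,c-1}$.

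Consider a point of this union at which $x_i=\infty$ exactly for $i\in J$, where $|J|=j\ge1$. Such points form a copy of the affine part of $X^{n-j,c-1}$, by which we mean the part where all coordinates are finite. Put $u_i=1/x_i$, and let $v$ be a local expression for $\vp_c\circ\pi$. The family has the local equation
\[ \prod_{i\in J}u_i=\epsilon v .\]
By the choice of $B$, the $u_i$ with $i\in J$ are part of a coordinate system on $X^{n,c-1}$ relative to $B$. The same holds with $v$ included, at points where $v=0$. There are thus two cases.
\begin{itemize}
\item If $v\ne0$, the Milnor fibre is homotopy equivalent to a torus of dimension $j-1$. Its $H^1$ is canonically $\bC^J/\bC$, so its cohomology sheaves are constant along the stratum. Their alternating sum has characteristic $\sum_i(-1)^is_{(j-i,1^i)}=p_j$.
\item If $v=0$, the point lies on $X^{n-j,c}$. The Milnor fibre is the graph $v=\epsilon^{-1}\prod u_i$ in a small ball, and is contractible. Its characteristic is $h_j$.
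\end{itemize}

In both cases the nearby fibres are smooth. So $\vp^\epsilon\in U$ for small $\epsilon\ne0$, uniformly for $\vp$ in a compact subset of $B$. The nearby cohomology at $\epsilon=0$ is a local system on $B$. Over a relatively compact open set it is the pull-back of $H^*(X)$ by $\vp\mapsto\vp^\epsilon$, for small $\epsilon\ne0$. Let $\Psi_\la$ be the summand corresponding to $\mH_\la^{n,c}$. Since $\pi_1(B)$ is finitely generated, (1) holds.

For (2) we compute in the Grothendieck group of local systems on $B$, tensored with the ring of symmetric functions, and we ignore degrees above $n$. Put
\[ \mathbf Y=\sum_{m,i}(-1)^i\ch H^i(X^{m,c-1}),\qquad \mathbf Z=\sum_{m,i}(-1)^i\ch H^i(X^{m,c}).\]
Stratifying by the set of infinite coordinates shows that the compactly supported cohomology of the affine parts is given by $\mathbf Y/\sh(1)$ and $\mathbf Z/\sh(1)$. Put $\mathsf p=\sum_{j\ge1}p_j$. Summing over the strata of the central fibre, the class of the nearby cohomology is the part of degree $n$ of
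\[ \mathsf p\,\frac{\mathbf Y-\mathbf Z}{\sh(1)}+(\sh(1)-1)\frac{\mathbf Z}{\sh(1)} .\]
Newton's identities give $\mathsf p/\sh(1)=\sum_j(-1)^{j-1}je_j$, so this equals
\[ \sum_{j\ge1}(-1)^{j-1}j\,e_j\mathbf Y+\sum_{j\ge2}(-1)^j(j-1)\,e_j\mathbf Z .\]
Modulo constant local systems, the part of degree $n-j$ of $\mathbf Y$ is $(-1)^{k+1-j}\ch\mH^{n-j,c-1}$, and that of $\mathbf Z$ is $(-1)^{k-j}\ch\mH^{n-j,c}$. Multiplying by $(-1)^k$ and applying Pieri's rule gives (2).
\end{proof}

The next lemma shows that the pieces belonging to different pairs $(m,c')$ vary independently.

\begin{lem}\label{prod}
The map $\pi_1(B)\to\prod\pi_1(U^{m,c'})$ is surjective, where the product is over the pairs with $c'\in\{c-1,c\}$ and $1\le c'\le m\le n$.
\end{lem}

\begin{proof}
Each map $\pi_1(B)\to\pi_1(U^{m,c'})$ is surjective, because $B$ is a dense open subset of the preimage of $U^{m,c'}$ under a linear surjection. The group $\pi_1(U^{m,c'})$ is normally generated by loops around the divisorial components of $M^{m,c'}\setminus U^{m,c'}$. It is therefore enough to show that components belonging to different pairs have different preimages in $M$. For then each such loop lifts to a loop in $B$ which is trivial in all other factors.

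Suppose that a component $D'$ for $(m,c')$ has the same preimage as a component for $(m_1,c_1)$. By symmetry we may assume that $m_1<m$, or that $m_1=m$ and $c_1<c'$. Let $\omega_m$ be the coefficient of $t^m$. Adding a multiple of $\omega_m$ to $\vp_{c'}$ does not change the image of $\vp$ in $M^{m_1,c_1}$. So $D'$ is invariant under these translations.

But $D'$ is also invariant under the connected group $GL_2\times GL_{c'}$, which preserves $U^{m,c'}$. The $GL_2$-orbit of $\omega_m$ contains the evaluations at all points of $\bP^1$, and these span $V_m^*$. Hence $D'$ is invariant under all translations of $M^{m,c'}$, which is impossible for a hypersurface.
\end{proof}

\begin{cor}\label{torus}
Assume Theorem \ref{mono} in all degrees less than $n$, and let $(n,c,\la)$ have a predecessor. Then there is a homomorphism $\xi:\mathbb G_m\to G$ whose weights on $\mH_\la$ are $1,-1,0,\dots,0$.
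\end{cor}

\begin{proof}
Let $(m,c',\nu)$ be a predecessor. Let $\mathcal F$ be the direct sum of the local systems $\mH_{\nu_1}^{m_1,c_1}$ on $B$ with $m_1<n$, and let $\overline G$ be the Zariski closure of its monodromy group. By the assumption and Lemma \ref{prod}, $\overline G$ contains the full group $Sp$ or $SO$ of $\mH_\nu^{m,c'}$, acting trivially on all other summands of $\mathcal F$. So $\overline G$ has a cocharacter with weights $1,-1,0,\dots,0$ on that summand and weight $0$ on the others.

Let $G_B$ be the Zariski closure of the monodromy group of $\Psi\oplus\mathcal F$. By Proposition \ref{degen}(2), the kernel of $G_B\to\overline G$ acts trivially on every composition factor of $\Psi$. It is thus unipotent, and the cocharacter lifts to $G_B$. By Proposition \ref{degen}(1), its action on $\Psi$ is a cocharacter $\xi$ of $G$.

The module $\mH_\nu^{m,c'}$ occurs exactly once in $\Psi_\la$: in the first sum with $j=1$ for a predecessor of kind (I), and in the second sum with $j=2$ for one of kind (II). So $\xi$ has the required weights.
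\end{proof}

\section{Solution of Problems \ref{prob1} and \ref{prob2}}\label{S6}

We use two known recognition criteria \cite[Theorems 1.2 and 1.4]{KatzESDE}. The first is due to Kostant, and the second to Kazhdan--Margulis, Gabber and Beukers--Heckman. Let $\fg\subset\End(E)$ be a semisimple complex Lie algebra acting irreducibly on $E$.
\begin{enumerate}
\item[(A)] If $\fg$ contains a semisimple element with eigenvalues $1,-1,0,\dots,0$, then $\fg$ is $\mathfrak{sl}(E)$, $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$.
\item[(B)] If $\fg$ is normalized by a reflection, then $\fg$ is $\mathfrak{sl}(E)$ or $\mathfrak{so}(E)$.
\end{enumerate}

\subsection{Proof of Theorem \ref{mono}}
By Proposition \ref{spec} we may work over $\bC$. Parts (1) and (2) are Corollary \ref{vanish}, and the rank bounds are in Corollary \ref{ranks}. We determine $G^\circ$ by induction on $n$.

Let $\fg$ be the Lie algebra of $G$. For deep $\la$, let $\fg_\la$ be its image in $\End(\mH_\la)$. This algebra is semisimple, it acts irreducibly by Proposition \ref{lie}, and it preserves the form on $\mH_\la$. We claim that it is the full Lie algebra of that form.

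If $(n,c,\la)$ has a predecessor, the claim follows from Corollary \ref{torus} and (A). Otherwise the triple appears in Lemma \ref{base}. If $k$ is odd, then $N_\la=2$, and so $\fg_\la=\mathfrak{sl}_2$. If $k$ is even, the table shows that $\la_1=\la_2\ge c-1$. Hence $\mu=\la'$ satisfies $m(\mu)=0\le c-1\le\ell(\mu)$. By Proposition \ref{nodes} and Lemma \ref{PL}, some meridian acts on $\mH_\la$ as a reflection, and the claim follows from (B).

By (1) and (2), $\fg$ embeds in $\prod_{\la\text{ deep}}\fg_\la$. It remains to show that it is the whole product. For $(n,c)=(5,1)$ there is only one factor. In all other cases every $\fg_\la$ is simple, by Corollary \ref{ranks}. So exactly one simple ideal of $\fg$ acts non-trivially on each $\mH_\la$, and we must show that these ideals are distinct.

Suppose that two deep partitions $\la\ne\nu$ share an ideal. Then $\fg_\la\cong\fg_\nu$, so $N_\la=N_\nu=N$. Every automorphism of $\mathfrak{sp}_N$, and of $\mathfrak{so}_N$ for $N\ge5$ and $N\ne8$, preserves the isomorphism class of the standard module. But $\mH_\la\not\cong\mH_\nu$ as $\fg$-modules, by Proposition \ref{lie}. So the ideal is $\mathfrak{so}_8$, and if $\mH_\la$ is its standard module then $\mH_\nu$ is a half-spin module.

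No entry of Lemma \ref{base} has rank $8$, so $(n,c,\la)$ has a predecessor. The derivative of the cocharacter $\xi$ of Corollary \ref{torus} has eigenvalues $1,-1,0,\dots,0$ on $\mH_\la$. It therefore has eigenvalues $\pm\frac12$ on $\mH_\nu$. This is impossible, since the weights of a cocharacter are integers.

Thus $\fg=\prod\fg_\la$. For odd $k$, the group $G$ is connected by Proposition \ref{lie}. \hfill$\square$

\subsection{Proof of Theorem \ref{law}}
We first find the limit law of $(t_\la)_\la$ on $U(\bF_q)$, by the equidistribution argument of Deligne \cite[\S3.5]{WeilII} and Katz--Sarnak \cite[Chapter 9]{KS}. Let $\mathcal G$ be a pure lisse sheaf on $U$ over $\bZ[1/n!]$ with no $G$-invariants. The trace formula and \cite[3.3.1]{WeilII} show that the mean of its normalized Frobenius traces over $U(\bF_q)$ is $O(q^{-1/2})$. The implied constant does not depend on $p$, because the compactly supported cohomology of $\mathcal G$ is constructible over $\bZ[1/n!]$.

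Let $k$ be odd. The normalized Frobenius $q^{-k/2}\Fr$ defines a conjugacy class in $K=\prod_{\la\text{ deep}}USp(N_\la)$. By Theorem \ref{mono}, every non-trivial irreducible representation of $K$ comes from a sheaf $\mathcal G$ as above, namely a summand of a tensor product of the $\mH_\la$. By Weyl's criterion these classes become equidistributed in $K$. So $(t_\la)$ converges in distribution to $(\mathbf t_\la)$. Since $-1\in K$, so does $(-t_\la)$.

Let $k$ be even. Let $\widetilde G$ be the Zariski closure of the monodromy group of $\bigoplus\mH_\la(k/2)$ on $U$ over $\bZ[1/n!]$. It preserves the forms and contains $G$ as a normal subgroup. If $2r(\la)=k+2$ and $\mH_\la\ne0$, the image of $\widetilde G$ on $\mH_\la$ is a group of orthogonal transformations normalizing an absolutely irreducible finite group, and is therefore finite. Hence $\widetilde G$ has identity component $G^\circ$, and $\widetilde G/G$ is finite.

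All the points of $U(\bF_q)$ give the same Frobenius class in $\widetilde G/G$. We sort the prime powers $q$ according to this class. An irreducible representation of $\widetilde G$ either factors through $\widetilde G/G$ or has no $G$-invariants. By Weyl's criterion, along each class of prime powers the Frobenius elements become equidistributed in a union of components of a maximal compact subgroup of $\widetilde G$. By Theorem \ref{mono}(4), each such component is a product of one component of $O(N_\la)$ for each deep $\la$ and a single point in the remaining factors. This gives the law of $(\mathbf t_\la)$ described in the theorem.

Now let $\theta$ be a class function on $S_n$. Let $F$ be a uniformly bounded real function on $PG(n,q)$ which equals $\theta(\tau)+O(1/q)$ on each $O_\tau$. The function $F'=F-\sum_\la\langle\theta,\chi_\la\rangle F_\la$ is bounded, and it is $O(1/q)$ outside a set of $O(q^{n-1})$ points. By \eqref{var} we have $\mathbb E\,\Delta_{F'}^2=O(1/q)$. Together with \eqref{approx}, this gives
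\begin{equation}\label{transfer}
\Delta_F-(-1)^k\sum_\la\langle\theta,\chi_\la\rangle\,t_\la\longrightarrow0\quad\text{in probability}.
\end{equation}
Take for $F$ the indicator function of $O_\tau$, so that $\langle\theta,\chi_\la\rangle=\chi_\la(\tau)/z_\tau$. With probability $1-O(1/q)$ the tuple $\vp$ is linearly independent. Conditionally on this, its common kernel is a uniformly random $k$-dimensional subspace, and $\Delta_F=Z_\tau$. The theorem follows. \hfill$\square$

\subsection{Proof of Theorem \ref{code}}
Take $c=1$, and fix a representative vector for each point of $PG(1,q)$. The coset of a word $(v_x)_{x\in PG(1,q)}$ corresponds to the functional $\vp(f)=\sum_xv_xf(x)$. So a uniformly random coset is a uniformly random $\vp\in M(\bF_q)$.

Let $\rho(f)$ be the number of zeros of $f$ on $PG(1,q)$, and let $\psi$ be a non-trivial additive character of $\bF_q$. The MacWilliams identity reads
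\[ \sum_wB_w\zeta^w=q^{-n-1}\sum_{f\in V_n}\psi(-\vp(f))\,(1+(q-1)\zeta)^{\rho(f)}(1-\zeta)^{q+1-\rho(f)} .\]
The term $f=0$ gives the numbers $\overline B_w$. For $f\ne0$, let $q^wF^{(w)}(f)$ be the coefficient of $\zeta^w$ in $(1+(q-1)\zeta)^{\rho(f)}(1-\zeta)^{q+1-\rho(f)}$. The sum of $\psi(-\vp(af))$ over $a\in\bF_q^\times$ is $q-1$ if $\vp(f)=0$, and is $-1$ otherwise. Hence
\[ B_w-\overline B_w=q^{\,w-(n+1)/2}\,\Delta_{F^{(w)}}(\vp).\]
Since $\rho(f)\le n$, we have
\[ F^{(w)}(f)=\sum_{j=0}^w\frac{(-1)^{w-j}}{(w-j)!}\binom{\rho(f)}{j}+O(1/q).\]
On $O_\tau$, the number $\rho(f)$ is the number of fixed points of a permutation of type $\tau$. As a class function, $j!\binom\rho j$ is the character of $S_n$ induced from the trivial character of $S_{n-j}$. So \eqref{transfer} applies to $F^{(w)}$ with $\langle\theta,\chi_\la\rangle=b_{w,\la}$. This proves the convergence.

For the last assertion, recall that $S^\la$ has non-zero $S_{n-j}$-invariants if and only if $j\ge r(\la)$. Thus $b_{w,\la}=0$ for $w<r(\la)$, and $b_{w,\la}>0$ for $w=r(\la)$. Each integer $w$ with $n/2+1\le w\le n-1$ equals $r(\la)$ for the deep partition $\la=(n-w,1^w)$. So the matrix $(b_{w,\la})$, for these $w$ and all deep $\la$, has full row rank.

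The trace is a non-constant real analytic function on $USp(N)$, and on each component of $O(N)$ for $N\ge4$. Hence in each constituent of the limit law the deep $\mathbf t_\la$ have a joint density, and so does their image under this matrix. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{BDMP} D. Bartoli, A. A. Davydov, S. Marcugini and F. Pambianco, \emph{On planes through points off the twisted cubic in $PG(3,q)$ and multiple covering codes}, Finite Fields Appl. 67 (2020), 101710.
\bibitem{Bea} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. 1194, Springer, 1986, 8--18.
\bibitem{BPS} A. Blokhuis, R. Pellikaan and T. Sz\H{o}nyi, \emph{The extended coset leader weight enumerator of a twisted cubic code}, Des. Codes Cryptogr. 90 (2022), 2223--2247.
\bibitem{Bon} P. G. Bonneau, \emph{Weight distribution of translates of MDS codes}, Combinatorica 10 (1990), 103--105.
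\bibitem{CP} M. Ceria and F. Pavese, \emph{On the geometry of a $(q+1)$-arc of $PG(3,q)$, $q$ even}, Discrete Math. 346 (2023), 113594.
\bibitem{Coh} S. D. Cohen, \emph{Uniform distribution of polynomials over finite fields}, J. London Math. Soc. (2) 6 (1972), 93--102.
\bibitem{DMPcos} A. A. Davydov, S. Marcugini and F. Pambianco, \emph{On cosets weight distributions of the doubly-extended Reed--Solomon codes of codimension 4}, IEEE Trans. Inform. Theory 67 (2021), 5088--5096.
\bibitem{DMPline} A. A. Davydov, S. Marcugini and F. Pambianco, \emph{Twisted cubic and point-line incidence matrix in $PG(3,q)$}, Des. Codes Cryptogr. 89 (2021), 2211--2233.
\bibitem{DMP26} A. A. Davydov, S. Marcugini and F. Pambianco, \emph{Weight distributions of cosets of weight 2 of the generalized doubly extended Reed--Solomon codes}, arXiv:2605.10594.
\bibitem{HodgeII} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.
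\bibitem{WeilII} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.
\bibitem{DelFin} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, Progr. Math. 67, Birkh\"auser, 1987, 1--19.
\bibitem{SGA7} P. Deligne and N. M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.
\bibitem{Ent} A. Entin, \emph{Monodromy of hyperplane sections of curves and decomposition statistics over finite fields}, arXiv:1805.05454.
\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.
\bibitem{GL} G. G\"unay and M. Lavrauw, \emph{On pencils of cubics on the projective line over finite fields of characteristic $>3$}, Finite Fields Appl. 78 (2022), 101960.
\bibitem{HM} D. R. Hast and V. Matei, \emph{Higher moments of arithmetic functions in short intervals: a geometric perspective}, Int. Math. Res. Not. (2019), 6554--6584.
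\bibitem{Ish} Y. Ishitsuka, \emph{Exponential sums over singular binary quintics}, arXiv:2605.04935.
\bibitem{ITTX} Y. Ishitsuka, T. Taniguchi, F. Thorne and S. Y. Xiao, \emph{Exponential sums over singular binary quartic forms and applications}, arXiv:2404.00541.
\bibitem{KPP} K. Kaipa, N. Patanker and P. Pradhan, \emph{On the $PGL_2(q)$-orbits of lines of $PG(3,q)$ and binary quartic forms}, arXiv:2312.07118.
\bibitem{KP} K. Kaipa and P. Pradhan, \emph{Incidence of lines, points and planes in $PG(3,q)$ with respect to the twisted cubic}, arXiv:2509.15332.
\bibitem{KatzESDE} N. M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.
\bibitem{KatzMMP} N. M. Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Stud. 159, Princeton University Press, 2005.
\bibitem{KS} N. M. Katz and P. Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.
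\bibitem{KR} J. P. Keating and Z. Rudnick, \emph{The variance of the number of prime polynomials in short intervals and in residue classes}, Int. Math. Res. Not. (2014), 259--288.
\bibitem{LLS} A. Landesman, D. Litt and W. Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{MPP} G. Matera, M. P\'erez and M. Privitelli, \emph{Number of rational points of symmetric complete intersections over a finite field and applications}, arXiv:1510.03721.
\bibitem{Rod} B. Rodgers, \emph{Arithmetic functions in short intervals and the symmetric group}, Algebra Number Theory 12 (2018), 1243--1279.
\bibitem{Saw} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. 170 (2021), 997--1026.
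\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.
\bibitem{Ste} J. H. M. Steenbrink, \emph{Mixed Hodge structure on the vanishing cohomology}, in: Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.
\end{thebibliography}
\end{document}
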